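\documentclass[10pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hatot}{\mathbin{\widehat{\otimes}}}

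\title[Smooth interpolation of the Gauss--Manin connection]{Smooth $p$-adic interpolation of the Gauss--Manin connection and a Markov inequality for quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham, Pilloni and Rodrigues Jacinto constructed an algebra of nearly overconvergent modular forms which has slope decompositions for $U_p$ and on which locally analytic functions of the Gauss--Manin connection act. We embed it in Banach algebras $\NN^r$ on which all functions of class $C^r$ act, and show that the slope decompositions persist, with the same small slope part, for slopes less than $r/2$. In particular, their theorem extends from locally analytic to $C^\infty$ functions. The bound $r/2$ is optimal among tame Banach algebras. The construction works for every prime and over Tate coefficient rings in which $p$ need not be invertible, hence at the boundary of weight space. The main input is a $p$-adic Markov inequality for quasimodular forms.
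\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rankin--Selberg and triple product $p$-adic $L$-functions are built from three operations. One applies a function of the Gauss--Manin connection, which is $\theta=q\frac{d}{dq}$ on $q$-expansions, to a modular form. One multiplies the result by a second form. One then projects to the part of bounded slope for $U_p$. So one needs an \emph{algebra} of $p$-adic modular forms which is stable under many functions of $\theta$ and has slope decompositions. Two such algebras are known.
\begin{itemize}
\item All continuous functions act on Katz's algebra $\MM$, by Gouv\^ea \cite{Gou} and Howe \cite{Howe}. Only the slope zero projector exists there.
\item All slope projectors exist on the algebra $\NN^\dagger$ of Graham--Pilloni--Rodrigues Jacinto, and locally analytic functions act on it \cite[Theorem A]{GPR}.
\end{itemize}
The second result followed work of Urban \cite{Urban}, Harron--Xiao \cite{HX} and Andreatta--Iovita \cite{AI}. It has since been applied in higher coherent cohomology by Graham--Rockwood \cite{GR}, and generalised to Shimura varieties of Hodge type with ordinary locus by Graham--van Hoften--Howe \cite[Theorem B]{GHH}. In these works the functions which act on nearly overconvergent forms are locally analytic, and the coefficients are $\qp$-algebras.

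For modular curves we remove both restrictions. We find that a function of $\theta$ needs only slightly more than $2h$ derivatives to be compatible with slope $h$.

\subsection{The main results}

Fix a prime $p$ and a tame level $\Gamma_1(N)$, with $N\geq 5$ prime to $p$. Let $V$ be Katz's ring of $p$-adic modular forms and $\MM=V[1/p]$. Let $Q_{\leq n}\subset \MM$ be the space of sums of quasimodular forms of weights at most $n$, and set $D_n=Q_{\leq n}\cap V$. We write $U$ and $\varphi$ for the operators $\sum a_nq^n\mapsto\sum a_{pn}q^n$ and $\sum a_nq^n\mapsto \sum a_nq^{pn}$, and we put $\phi\star\sum a_nq^n=\sum\phi(n)a_nq^n$.

Let $R$ be a coefficient ring in the sense of \S\ref{Conventions}. Examples are $\qp$-affinoid algebras, the field $\fp(\!(T)\!)$, and the ring $\zp[\![T]\!]\langle p/T\rangle[1/T]$. Put $\MM_R=V\hatot R$. For a real number $r\geq0$ we define
\begin{align*}
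\NN^r_R&=\{f\in\MM_R:\operatorname{dist}(f,D_n\otimes R)=o(n^{-r})\},\qquad \NN^\infty_R=\bigcap_r\NN^r_R,\\
\NN^{\la}_R&=\{f\in\MM_R:\operatorname{dist}(f,D_n\otimes R)=o(p^{-\eps n})\text{ for some }\eps>0\}.
\end{align*}
Replacing $V$ by $C^0(\zp,\zp)$, and $D_n$ by the integer-valued polynomials of degree at most $n$, defines $C^r(\zp,R)$, $C^\infty(\zp,R)$ and $C^{\la}(\zp,R)$. For $R=\qp$ these are the usual spaces \cite{Colmez}. We omit the subscript $R$ in that case.

\begin{theoremx}\label{ThmA}
Let $R$ be a coefficient ring and let $?\in[0,\infty)\cup\{\infty,\la\}$.
\begin{enumerate}
\item The space $\NN^?_R$ is a subalgebra of $\MM_R$. The operators $U$ and $\varphi$, the group $\zp^\times$, the diamond operators, the Hecke operators away from $Np$, and the algebra $C^?(\zp,R)$ all act continuously on it. For finite $r$, the Banach norm of $\NN^r_R$ and the norm $|\cdot|$ of $\MM_R$ satisfy
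\begin{equation}\label{Tame}
\|fg\|\leq C\max(\|f\|\,|g|,\ |f|\,\|g\|),\qquad \|\phi\star f\|\leq C\max(\|\phi\|_{r}\,|f|,\ |\phi|\,\|f\|),
\end{equation}
where $\|\phi\|_r$ and $|\phi|$ are the $C^r$ norm and the supremum norm.
\item If $R$ is a $\qp$-affinoid algebra, then restriction to the Igusa tower is a topological isomorphism $\NN^\dagger\hatot R\xrightarrow{\sim}\NN^{\la}_R$.
\item Let $\kappa\colon\zp^\times\to R^\times$ be a continuous character. The essential spectral radius of $U$ on the weight $\kappa$ part $\NN^r_{R,\kappa}$ is at most $p^{-r/2}$.
\item Let $h\geq0$ be rational and let $x$ be a rank one point of $\operatorname{Spa}(R,R^\circ)$. After passing to a rational neighbourhood of $x$, the modules $\NN^{\la}_{R,\kappa}$, $\NN^\infty_{R,\kappa}$ and $\NN^r_{R,\kappa}$, for all $r>2h$, have slope $\leq h$ decompositions. Their slope $\leq h$ parts coincide.
\end{enumerate}
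\end{theoremx}

\begin{remark}
The commutation relations and the formula for $p$-depletion in \cite[Theorem A]{GPR} hold in $\MM$, hence in each of our subalgebras. Thus properties (1)--(4) of that theorem hold for the pair $(\NN^\infty,C^\infty)$ in place of $(\NN^\dagger,C^{\la})$, with the same filtered pieces. The new space is a Fr\'echet space rather than an LB-space. The enlargement is necessary, because $C^\infty$ does not preserve $\NN^\dagger$ (Remark \ref{NotStable}).
\end{remark}

\begin{remark}
Every continuous character $\chi\colon\zp^\times\to R^\times$, extended by zero, lies in $C^{\la}(\zp,R)$ (Remark \ref{Characters}). So the slope $\leq h$ projection of $(\nabla^\chi g^{[p]})\cdot g'$, which underlies the $p$-adic $L$-functions of \cite[\S7]{GPR}, is now defined near the characteristic $p$ points of weight space as well.
\end{remark}

The next result shows that the regularity in Theorem \ref{ThmA} cannot be lowered. We call a Banach algebra \emph{tame} if it satisfies \eqref{Tame}.

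\begin{theoremx}\label{ThmB}
Let $r\geq0$ and let $\NN^\dagger\subset\AAA\subset\MM$ be a subspace which is stable under $C^r(\zp,\qp)$ and $U$.
\begin{enumerate}
\item In some integral weight, $\AAA$ has no slope $\leq h$ decomposition for any $h>r$. Thus no finite order of differentiability is compatible with all slopes.
\item Suppose that $\AAA$ is a subalgebra, complete for a norm $\|\cdot\|\geq|\cdot|$ which satisfies \eqref{Tame}, and that $U$ is bounded on its weight zero part $\AAA_0$. Then the essential spectral radius of $U$ on $\AAA_0$ is at least $p^{-r/2}$.
\end{enumerate}
In particular, the essential spectral radius of $U$ on $\NN^r$ in weight zero is exactly $p^{-r/2}$.
\end{theoremx}

Parts (2)--(4) of Theorem \ref{ThmA} rest on the following analogue of Markov's inequality for polynomials on an interval. It limits the congruences between quasimodular forms of bounded weight.

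\begin{theoremx}\label{ThmC}
View $f\in Q_{\leq n}$ as a polynomial in $E_2$ whose coefficients are sums of modular forms. Let $|f|$ be the supremum of the $p$-adic absolute values of its Fourier coefficients. Then for all $j\geq1$,
\[
\left|\frac1{j!}\frac{\partial^jf}{\partial E_2^j}\right|\leq\left(\frac{p^{18}\,n}{j}\right)^{2j}|f|.
\]
\end{theoremx}

We now outline the proofs. With our definition the action of $C^?$ is immediate, since $\binom{\theta}{m}D_n\subset D_{n+2m}$. The difficulty lies in the spectral theory. The lattice $D_n$ is defined by a condition on $q$-expansions, so one must show that its elements remain small away from the unit root splitting. This is Theorem \ref{ThmC}. To prove it, we identify $12\,\theta\circ\partial/\partial E_2$ with the determinant of the Sen operator of a Galois representation over the Hecke algebra of $D_n$, and we bound the Sen operator using Wach modules. A three circles argument then shows that, in a fixed weight, $U^m$ takes $D_n$ close to $D_{n'}$ with $n'$ of size $p^{-m/2}n$. For Theorem \ref{ThmB}(2), we use a theta series and functions which are constant modulo $p^b$ to produce forms vanishing to order about $p^{2b}$ modulo $p$.

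Several ideas are borrowed. The lattices $D_n$ are the quasimodular version of Katz's divided congruences \cite{Katz75}. The link between the Casimir operator and the Sen operator is due to Pan \cite{Pan1,Pan2} and Dospinescu--Pa\v sk\=unas--Schraen \cite{DPS}; what we need is a quantitative integral form of it. Overconvergent forms at the boundary of weight space were constructed by Andreatta--Iovita--Pilloni \cite{AIP}, and Mahler coefficients were used to define analyticity over Tate rings in \cite{JN,Gul}. Twisting by the Eisenstein family is Coleman's method \cite{Coleman}. That logarithmic decay gives a spectral theory in a bounded range of slopes goes back to Dwork--Sperber \cite{DS} and Wan \cite{Wan}.

Some questions are left open. We do not know whether Theorem \ref{ThmB}(2) holds without \eqref{Tame}. When $p$ is not invertible in $R$, we neither define a filtration on $\NN^{\la}_R$ nor compare it with the sheaves of \cite{AIP}. We treat only modular curves of tame level $\Gamma_1(N)$.

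\subsection{Structure of the article}

Section \ref{SecSpaces} contains the formal properties of our spaces. We prove Theorem \ref{ThmC} in \S\ref{SecMarkov} and Theorem \ref{ThmA}(2) in \S\ref{SecComparison}. The operators $\varphi$ and $U$ are studied in \S\ref{SecUp}, which completes the proof of Theorem \ref{ThmA}. Theorem \ref{ThmB} is proved in \S\ref{SecOptimal}.

\subsection{Notation and conventions}\label{Conventions}

\begin{itemize}
\item We write $\zp^\times=\mu\times\Gamma$, where $\mu$ is finite of order $w$ and $\Gamma=1+2p\zp$ is topologically generated by $\gamma=1+2p$. The symbol $\log_p$ denotes the real logarithm to base $p$.
\item The letter $C$ denotes a positive constant which may change from line to line. It may depend on fixed data such as $p,N,R,r,\kappa$. Dependence on a running index is shown by a subscript.
\item A \emph{coefficient ring} is a complete Tate $\zp$-algebra $R$, with a Noetherian ring of definition $R_0$ which is a $\zp$-algebra, and a pseudo-uniformiser $\varpi\in R_0$. We set $|x|=\inf\{p^{-n}:x\in\varpi^nR_0\}$. If $p^k\in\varpi R_0$ and $\sigma=1/k$, then
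\begin{equation}\label{Sigma}
|z|_R\leq\min(1,\ p\,|z|_p^{\sigma})\qquad(z\in\zp).
\end{equation}
For $\qp$-affinoid algebras we take $\varpi=p$.
\item The \emph{essential spectral radius} of a bounded operator $U$ is $\inf_m\delta_m^{1/m}$, where $\delta_m$ is the distance from $U^m$ to the operators of finite rank.
\item A polynomial $P=1+c_1Z+\dots+c_dZ^d$ over $R$ has \emph{slope $\leq h$} if $c_d$ is a unit and each $c_j$ has spectral seminorm at most $p^{hj}$. This says that at each rank one point its roots have absolute value at least $p^{-h}$. A \emph{slope $\leq h$ decomposition} of an $R[U]$-module is a splitting $M^{\leq h}\oplus M^{>h}$ in which $M^{\leq h}$ is finite projective over $R$ and killed by $P(U)$ for one such $P$, while $P(U)$ is bijective on $M^{>h}$ for every such $P$.
\item We use the $\mathrm{SL}_2$ normalisation. The de Rham torsor of \cite{GPR} is $\mathcal P\times\mathbb G_m$, where $\mathcal P$ classifies frames of determinant one, and their Igusa tower is the product of ours with $\zp^\times$. We discard the second factor, which does not affect the weight spaces. Their $U_p$ becomes $pU$, and $S_p$ becomes a diamond operator.
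\end{itemize}

\section{Approximation by quasimodular forms}\label{SecSpaces}

In this section we introduce norms on our spaces and prove the properties which follow directly from the definitions.

\subsection{\texorpdfstring{$p$}{p}-adic modular forms}

Let $X/\zp$ be the compactified modular curve for $\mu_N$-level structures, and let $V$ be the ring of functions on the Igusa tower over its formal ordinary locus. We recall some standard facts \cite{Katz73,Katz75,Gou,Howe}.

The $q$-expansion embeds $V/p$ in $\fp[\![q]\!]$. So the norm $|\cdot|$ of Theorem \ref{ThmC} is multiplicative on $\MM$, with unit ball $V$. The group $\zp^\times$ acts on $V$ by operators $[u]$, and acts smoothly modulo each power of $p$. The operators $U$, $\varphi$ and $\phi\star$, for $\phi\in C^0(\zp,\zp)$, preserve $V$. The first two commute with $[u]$, and
\[
U(\varphi(f)g)=fU(g),\qquad [u](\phi\star f)=\phi(u^2\,\cdot)\star[u]f,\qquad U(\phi\star f)=\phi(p\,\cdot)\star Uf.
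\]
A form $f$ has weight $\kappa$ if $[u]f=\kappa(u)f$ for all $u$.

Let $M_k=H^0(X_{\qp},\omega^k)$, and let $Q=(\bigoplus_kM_k)[E_2]=\bigoplus_kQ_k$ be the graded ring of quasimodular forms. It is a dense subring of $\MM$. We have $[u]=u^k$ on $Q_k$ and $\theta Q_k\subset Q_{k+2}$. We put $\partial=\partial/\partial E_2$ and $\partial^{[j]}=\partial^j/j!$. We also fix homogeneous generators $g_1,\dots,g_s$, of positive weight, of the $\zp$-algebra $\bigoplus_k(M_k\cap V)=\bigoplus_kH^0(X,\omega^k)$.

\subsection{The spaces}

Each $D_n$ is finite free and saturated in $V$, and $D_0=\zp$. Choose elements $e_0=1,e_1,\dots$ and integers $0=d_0<d_1\leq d_2\leq\cdots$ such that $\{e_i:d_i\leq n\}$ is a basis of $D_n$ for every $n$. By density, $(e_i)$ is an orthonormal basis of $V$, and hence of $\MM_R$. For $f=\sum c_ie_i$ put
\[
\|f\|_r=\sup_i|c_i|(1+d_i)^r,\qquad\|f\|_{[\eps]}=\sup_i|c_i|p^{\eps d_i}.
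\]
Then $\NN^r_R$ is the Banach module on which the terms of the first supremum tend to zero. We define $\NN^{[\eps]}_R$ in the same way from the second, so that $\NN^{\la}_R=\varinjlim_{\eps}\NN_R^{[\eps]}$. Note that
\begin{equation}\label{LimitNorm}
\lim_{\eps\to0}\|f\|_{[\eps]}=|f|\qquad(f\in\NN^{\la}_R).
\end{equation}
We use the same notation for functions on $\zp$, with the Mahler basis $\binom xm$ and $d_m=m$.

\begin{proposition}\label{Formal}
The norm $\|\cdot\|_r$ satisfies \eqref{Tame} with $C=3^r$. Moreover $\|fg\|_{[\eps]}\leq\|f\|_{[\eps]}\|g\|_{[\eps]}$ and $\|\phi\star f\|_{[\eps]}\leq\|\phi\|_{[2\eps]}\|f\|_{[\eps]}$. The operators $[u]$, the diamond operators and the $T_\ell$ for $\ell\nmid Np$ have norm at most $1$ for all these norms.
\end{proposition}

\begin{proof}
We have $e_ie_j\in D_{d_i+d_j}$. The form $\binom xm\star e_i=\binom\theta me_i$ lies in $V$ and in $Q_{\leq d_i+2m}$, so it lies in $D_{d_i+2m}$. The inequalities follow by expanding in the bases and using $1+d+2m\leq3\max(1+d,1+m)$. The remaining operators preserve each $D_n$.
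\end{proof}

\subsection{Change of coefficients}

The following device transfers estimates from $\qp$ to every coefficient ring.

\begin{definition}
Let $(f_\alpha)$ be a family of elements of $V$ and let $t_\alpha\geq0$. We say that $f_\alpha$ has \emph{degree $O(t_\alpha)$} if there are $\eps_0,C>0$ such that $\log_p\|f_\alpha\|_{[\eps_0]}\leq C(1+t_\alpha)$ for all $\alpha$. Here the norm is computed over $\qp$.
\end{definition}

\begin{lemma}\label{Transfer}
Suppose that $f_\alpha$ has degree $O(t_\alpha)$. Then there are $\eps_1,C>0$ such that, for all $\alpha$ and all $\eps\leq\eps_1$, the image of $f_\alpha$ lies in $\NN^{[\eps]}_R$ and satisfies
\[
\|f_\alpha\|_r\leq C(1+t_\alpha)^r,\qquad\|f_\alpha\|_{[\eps]}\leq Cp^{C\eps t_\alpha}.
\]
In particular, if $\Psi\colon V\to V$ is $\zp$-linear and $\Psi(e_i)$ has degree $O(d_i)$, then $\Psi$ acts continuously on every $\NN^?_R$.
\end{lemma}

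\begin{proof}
Write $f_\alpha=\sum c_ie_i$ and $t=C(1+t_\alpha)/\eps_0$. Then $c_i\in\zp$ and $|c_i|_p\leq p^{-\eps_0(d_i-t)}$. By \eqref{Sigma}, $|c_i|_R\leq\min(1,p^{1-\sigma\eps_0(d_i-t)})$. Take $\eps_1<\sigma\eps_0$. For $d_i\leq t$ use the first bound. For $d_i>t$ use the second, together with $1+d_i\leq(1+t)(1+d_i-t)$.
\end{proof}

\begin{remark}\label{Characters}
The lemma also holds for functions on $\zp$. Let $u\in\zp^\times$, and let $\xi$ be the locally analytic function with $\xi(u\gamma^x)=x$ which vanishes off $u\Gamma$. Then $1_{u\Gamma}\binom\xi m$ has degree $O(m)$, by submultiplicativity. On $u\Gamma$ a continuous character $\chi$ equals $\chi(u)\sum_m(\chi(\gamma)-1)^m\binom\xi m$, and $\chi(\gamma)-1$ is topologically nilpotent. Hence $\chi\cdot1_{\zp^\times}\in C^{\la}(\zp,R)$.
\end{remark}

\section{A Markov inequality for quasimodular forms}\label{SecMarkov}

We now prove Theorem \ref{ThmC}. The cyclotomic character $\chi_{\mathrm{cyc}}$ has Hodge--Tate weight $1$.

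\subsection{The Sen operator of a crystalline lattice}

Let $\mathbf A_{\inf}=W(\OO_{\cp}^\flat)$ and $\pi=[(1,\zeta_p,\zeta_{p^2},\dots)]-1$. Let $\Lambda$ be a stable $\zp$-lattice in a crystalline representation of $G_{\qp}$ with Hodge--Tate weights in $[-n,0]$. By \cite[Proposition II.1.1, Th\'eor\`eme III.3.1]{Berger}, there is a free $\zp[\![\pi]\!]$-module $\mathbf N\subset\mathbf A_{\inf}\otimes\Lambda$ of the same rank as $\Lambda$, the Wach module, with the following properties. It is stable under $G_{\qp}$, which acts on it through $\chi_{\mathrm{cyc}}(G_{\qp})$ and acts trivially on $\mathbf N/\pi\mathbf N$. Moreover
\begin{equation}\label{Wach}
\pi^n\mathbf A_{\inf}\otimes\Lambda\subset\mathbf A_{\inf}\cdot\mathbf N.
\end{equation}

\begin{lemma}\label{Sen}
Let $\Lambda$ be a stable lattice in a crystalline representation of $G_{\qp}$ whose Hodge--Tate weights lie in an interval of length $n$. Give $\cp\otimes\Lambda$ the norm with unit ball $\OO_{\cp}\otimes\Lambda$, and let $\Theta$ be its Sen operator. For all integers $b\geq1$ and $c_1,\dots,c_j$,
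\[
\log_p\|(\Theta-c_1)\cdots(\Theta-c_j)\|\leq(b+1)j+2np^{-b}.
\]
\end{lemma}

\begin{proof}
A Tate twist shifts $\Theta$ by an integer, so we may assume that the weights lie in $[-n,0]$. Compose the inverse of the $b$-th power of Frobenius with Fontaine's map $\mathbf A_{\inf}\to\OO_{\cp}$. This gives an equivariant homomorphism which sends $\pi$ to $\zeta_{p^b}-1$. Let $\Lambda_b$ be the $\OO_{\cp}$-span of the image of $\mathbf N$. By \eqref{Wach},
\[
(\zeta_{p^b}-1)^n\,\OO_{\cp}\otimes\Lambda\subset\Lambda_b\subset\OO_{\cp}\otimes\Lambda.
\]
Since $v_p(\zeta_{p^b}-1)\leq2p^{-b}$, it suffices to show that $p^{b+1}\Theta$ preserves $\Lambda_b$.

Choose $\tau_0$ with $\chi_{\mathrm{cyc}}(\tau_0)=1+p^2$, and put $\tau=\tau_0^{p^b}$. The element $\tau_0$ acts trivially on the graded pieces of the $\pi$-adic filtration of $\mathbf N/p$. As $\tau-1\equiv(\tau_0-1)^{p^b}$ modulo $p$, we get $(\tau-1)\mathbf N\subset(p,\pi^{p^b})\mathbf N$.

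A basis of $\mathbf N$ maps to a basis of $\Lambda_b$. Its span over $\qp(\zeta_{p^b})$ is Galois stable, and $\tau$ acts linearly on this span. Since $p$ divides $(\zeta_{p^b}-1)^{p^b}$, the matrix of $\tau$ is congruent to $1$ modulo $p$. Its logarithm is then divisible by $p$. By definition $\Theta=\log\tau/\log\chi_{\mathrm{cyc}}(\tau)$ in this basis, and the denominator has valuation $b+2$.
\end{proof}

\subsection{The Sen determinant in the Hecke algebra}

\begin{proposition}\label{Casimir}
For $n,j,b\geq1$ and $f\in D_n$, we have $\log_p|\theta^j(12\partial)^jf|\leq2(b+1)j+4np^{-b}$.
\end{proposition}

\begin{proof}
By \cite[\S5.3]{Zagier}, the commutator $[12\partial,\theta]$ equals $k$ on $Q_k$, and
\[
Q=\qp\oplus\bigoplus_{i\geq0}\theta^i\Big(\qp E_2\oplus\bigoplus_{k\geq1}M_k\Big).
\]
So over a finite extension $L\subset\cp$ of $\qp$, the space $Q_{\leq n}$ has a basis of forms $f_\lambda=\theta^ig$. Here $g$ is either $E_2$ or a modular eigenform for the diamond operators and the $T_\ell$ with $\ell\nmid Np$. If $g$ has weight $k$, then $k+2i\leq n$, and $i=0$ when $k=0$. The commutation relation gives $12\partial\,\theta^ig=i(i+k-1)\theta^{i-1}g$ for $i\geq1$, and $\partial g$ is constant. Therefore
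\begin{equation}\label{Eigenvalue}
\theta^j(12\partial)^jf_\lambda=\prod_{l=0}^{j-1}(i-l)(i+k-1-l)\cdot f_\lambda .
\end{equation}

Let $\mathbb T\subset\operatorname{End}(D_n)$ be the $\zp$-algebra generated by $T_\ell$ and $\ell^{-1}[\ell]\langle\ell\rangle$ for $\ell\nmid Np$. Each $f_\lambda$ is an eigenvector for $\mathbb T$, so $\mathbb T\subset\prod_\lambda L$. Put $\rho_\lambda=\rho_g\otimes\chi_{\mathrm{cyc}}^i$, where $\rho_g$ is the semisimple two-dimensional representation of $G_{\mathbb Q}$ attached to $g$; we enlarge $L$ so that it is defined over $L$. For $g=E_2$ and $g=1$ we mean $1\oplus\chi_{\mathrm{cyc}}$ and $1\oplus\chi_{\mathrm{cyc}}^{-1}$. The trace and determinant of $\rho_\lambda(\mathrm{Frob}_\ell)$ are the eigenvalues on $f_\lambda$ of the two generators above.

The representation $\rho_\lambda$ is crystalline at $p$, with weights $i$ and $i+k-1$, which lie in $[-1,n-1]$. For cusp forms of weight $k\geq2$ this follows from \cite{Scholl} and the crystalline comparison theorem. In weight one $\rho_g$ is unramified at $p$, by Deligne--Serre. The other cases are clear.

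Let $\rho=(\rho_\lambda)_\lambda$, and let $S\subset\prod_\lambda M_2(L)$ be the $\zp$-span of $\rho(G_{\mathbb Q})$. This is a finite free $\zp$-algebra. By Chebotarev's theorem, the trace and determinant of $\rho$ take values in $\mathbb T$. For $2\times2$ matrices $x_i$ and scalars $c_i$ we have
\[
\det\Big(\sum c_ix_i\Big)=\sum_ic_i^2\det x_i+\sum_{i<l}c_ic_l\big(\operatorname{tr}x_i\operatorname{tr}x_l-\operatorname{tr}(x_ix_l)\big).
\]
Hence $\det$ is a quadratic map $S\to\mathbb T$. Its scalar extension maps $\OO_{\cp}\otimes S$ to $\OO_{\cp}\otimes\mathbb T$.

Under left multiplication, $S$ is a lattice in a crystalline representation with weights in $[-1,n-1]$. Its Sen operator commutes with right multiplication, so it is left multiplication by an element $s\in\cp\otimes S$. By functoriality, applied to the maps $x\mapsto\rho_\lambda(x)v$ for $v\in L^2$, the image of $s$ in the $\lambda$-th copy of $M_2(\cp)$ is the Sen operator of $\rho_\lambda$. Its eigenvalues are $i$ and $i+k-1$. Put $s_j=s(s-1)\cdots(s-j+1)$. By \eqref{Eigenvalue}, the element $\det s_j\in\cp\otimes\mathbb T$ acts on $\cp\otimes D_n$ as $\theta^j(12\partial)^j$.

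By Lemma \ref{Sen}, $s_j\in c\,\OO_{\cp}\otimes S$ for some $c$ with $\log_p|c|\leq(b+1)j+2np^{-b}$. Thus $\det s_j\in c^2\OO_{\cp}\otimes\mathbb T$, and $\mathbb T$ preserves $D_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
We may assume that $|f|=1$ and $j\leq n/2$. Let $\Delta$ be the discriminant form. The $j$-fold commutator of $\theta^j$ with multiplication by $\Delta$ is multiplication by $j!(\theta\Delta)^j$. Since $\partial\Delta=0$, this gives
\[
j!\,(\theta\Delta)^j\,(12\partial)^jf=\sum_{l=0}^j(-1)^{j-l}\binom jl\Delta^{j-l}\,\theta^j(12\partial)^j(\Delta^lf).
\]
Apply Proposition \ref{Casimir} to $\Delta^lf\in D_{n+12j}$. The norm is multiplicative, $|\theta\Delta|=1$, $v_p(12^jj!^2)\leq4j$ and $48p^{-b}\leq24$. We obtain
\[
\log_p|\partial^{[j]}f|\leq(2b+30)j+4np^{-b}\qquad(b\geq1).
\]
Choose $b$ with $n/j\leq p^b<pn/j$. The right hand side is then at most $2j(b+17)$, which gives the theorem.
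\end{proof}

\subsection{Consequences}

We write $f_k$ for the weight $k$ component of $f\in Q$.

\begin{corollary}\label{Bernstein}
The following hold for all $n$ and all $f\in D_n$.
\begin{enumerate}
\item For every real $s$, we have $\max_jp^{-sj}|\partial^{[j]}f|\leq p^{Cnp^{-s/2}}$.
\item For $b\geq1$ and $z\in\cp$ with $|z-1|\leq p^{-b}$, we have $|\sum_kz^kf_k|\leq p^{2np^{-b}}$.
\item Each $f_k$ is a polynomial of weight $k$ in $E_2,g_1,\dots,g_s$ whose coefficients have absolute value at most $p^{Cn}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{ThmC} and the inequality $(y/j)^{2j}\leq\exp(y)$ for $y\geq0$.

The polynomial $x\mapsto\sum_k(1+px)^kf_k=[1+px]f$ maps $\zp$ to $V$. So it equals $\sum_{m\leq n}c_m\binom xm$ with $c_m\in V$. By Amice's theorem \cite[Th\'eor\`eme I.4.7]{Colmez}, for $|x|\leq p^{1-b}$ we have $|\binom xm|\leq|\lfloor m/p^{b-1}\rfloor!|^{-1}\leq p^{2mp^{-b}}$. This proves (2).

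Substituting $x=(z-1)/p$ shows that $|f_k|\leq p^{2n}$. By Taylor's formula, the coefficient of $E_2^j$ in $f_k$ is the modular form $\sum_i\binom{i+j}j(-E_2)^i\partial^{[i+j]}f_k$. Its norm is at most $p^{Cn}$, by (1) with $s=0$. This proves (3).
\end{proof}

\section{Comparison with nearly overconvergent modular forms}\label{SecComparison}

Recall that $\NN^\dagger$ is the ring of germs of analytic functions on $\mathcal P^{\mathrm{an}}$ along the closure of the Igusa tower $\mathcal{IG}$. In this section we prove Theorem \ref{ThmA}(2), which is a $p$-adic analogue of the Bernstein--Walsh theorem.

\subsection{A system of neighbourhoods}\label{Neighbourhoods}

The bundle $\omega$ is ample, and the Weierstrass equation splits the Hodge filtration over $X_{\qp}$. So $\mathcal P$ is an open subscheme of $\operatorname{Spec}Q$. The map $\mathcal{IG}\to\mathcal P^{\mathrm{an}}$ corresponds to the inclusion $Q\subset\MM$ \cite[Appendices 1--2]{Katz73}. For large $m$, define an affinoid in the adic space $(\operatorname{Spec}Q)^{\mathrm{an}}$ by
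\[
W_m=\{x:|e_i(x)|\leq p^{d_i/m}\text{ whenever }d_i\leq m\}.
\]
The image of $Q$ is dense in $\OO(W_m)$.

\begin{lemma}\label{Cofinal}
The $W_m$ are cofinal among the neighbourhoods of the closure of $\mathcal{IG}$. Restriction to $\mathcal{IG}$ gives a bounded map $\OO(W_m)\to\NN^{[1/m]}$.
\end{lemma}

\begin{proof}
The closure of $W_{m+1}$ lies in $W_m$, so $\bigcap_mW_m$ is closed, and it contains $\mathcal{IG}$. If $x$ is the rank one generalisation of one of its points, then $|f(x)|\leq|f|$ for all $f\in Q$. Such an $x$ extends to the completion $\MM$ of $Q$, so it comes from $\mathcal{IG}$. Hence $\bigcap_mW_m$ is the closure of $\mathcal{IG}$. Cofinality follows from compactness of the constructible topology.

The ring $\OO(W_m)$ is the completion of $Q$ for the quotient of the Gauss norm of radii $p^{d_i/m}$ on the polynomial ring in the $e_i$ with $0<d_i\leq m$. This seminorm dominates $\|\cdot\|_{[1/m]}$, which is submultiplicative.
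\end{proof}

\subsection{Analytic continuation}

We use three results of \cite[\S3.3--3.4]{GPR}, which hold over each member of a finite affinoid cover of $X^{\mathrm{an}}$.
\begin{itemize}
\item The translate $\mathcal U_{\mathrm{HT},b}$ of $\mathcal{IG}$ by the elements of the Borel subgroup congruent to $1$ modulo $p^b$ is an affinoid.
\item It is the ordinary part of an affinoid $\mathcal U$ which contains the closure of $\mathcal{IG}$.
\item For each $0<\delta<1$ there is a smaller such affinoid $\mathcal U'$ with the following property. If $c\in\mathbb Q$, $k\geq1$ is an integer, $|f|_{\mathcal U}\leq p^c$ and $|f|_{\mathcal U_{\mathrm{HT},b}}\leq p^{c-k}$, then $|f|_{\mathcal U'}\leq p^{c-\delta k}$.
\end{itemize}

\begin{proposition}\label{Continuation}
For each $\eps>0$ there is an $m$ such that $|f|_{W_m}\leq C_\eps p^{\eps n}$ for all $n$ and all $f\in D_n$.
\end{proposition}

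\begin{proof}
The torus acts on $Q$ through the grading, and the unipotent group acts by $\exp(\pm12t\partial)$. So Corollary \ref{Bernstein}(1),(2) give $\log_p|f|_{\mathcal U_{\mathrm{HT},b}}\leq Cnp^{-b/2}$. Choose $b$ with $Cp^{-b/2}\leq\eps/2$. Corollary \ref{Bernstein}(3) gives $\log_p|f|_{\mathcal U}\leq C_bn$. Choose $\delta$ with $(1-\delta)C_b\leq\eps/2$. Then $\log_p|f|_{\mathcal U'}\leq\eps n+1$. The union of the $\mathcal U'$ over the finite cover contains some $W_m$, by Lemma \ref{Cofinal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(2)]
By the proposition, summing the series $\sum c_ie_i$ defines a bounded map $\NN^{[\eps]}\to\OO(W_m)$. These maps, and those of Lemma \ref{Cofinal}, are the identity on $Q$, which is dense in each of the Banach spaces involved. So they are mutually inverse maps of inductive systems. This remains true after completed tensor product with $R$.
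\end{proof}

From now on we identify $\NN^\dagger$ with $\NN^{\la}$. In particular $\NN^{\la}$ contains all overconvergent modular forms.

\begin{remark}\label{NotStable}
For $f\in\NN^{\la}$, the function $u\mapsto a_1([u]f)$ is locally analytic, by Corollary \ref{Bernstein}(2). For $f=\phi\star\Delta$ this function is $u^{12}\phi(u^2)$. Hence $\NN^\dagger$ is not stable under $C^\infty(\zp,\qp)$.
\end{remark}

\section{The \texorpdfstring{$U_p$}{Up}-operator}\label{SecUp}

We first construct a projector onto the $\Gamma$-invariants. We then show that $U$ lowers degrees on its image, and deduce the spectral theory.

\subsection{Frobenius and the Eisenstein family}

\begin{lemma}\label{Frobenius}
For $f\in D_n$, the form $\varphi(f)$ has degree $O(n)$.
\end{lemma}

\begin{proof}
The forms $\varphi(g_l)$ and $E_2-p\varphi(E_2)$ are classical of level $Np$, hence overconvergent. So $\varphi(E_2)$ and the $\varphi(g_l)$ lie in one Banach algebra $\NN^{[\eps]}$. Now apply Corollary \ref{Bernstein}(3).
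\end{proof}

Let $\EE(T)\in1+Tq\,\zp[\![T]\!][\![q]\!]$ be the normalised Eisenstein family \cite[\S2.2]{CM}. If $k$ is a positive multiple of $w$, then $E_k\in D_k$ and
\[
\EE(\gamma^k-1)=E_k^*=\frac{E_k-p^{k-1}\varphi(E_k)}{1-p^{k-1}}.
\]
Put $T_i=\gamma^{wi}-1$ and $\omega_m(T)=\prod_{0\leq i<m}(T-T_i)$. We can write $\EE(T)=\sum_mb_m\omega_m(T)$ with $b_m\in\zp[\![q]\!]$ and $b_0=1$. Newton's interpolation formula gives
\[
b_m=\sum_{i=0}^m\EE(T_i)\prod_{0\leq l\leq m,\ l\neq i}(T_i-T_l)^{-1}.
\]
Thus $b_m\in V$. The denominators have valuation at most $4m$, so $b_m$ has degree $O(m)$ by Lemma \ref{Frobenius}. The series $\EE(T)$ is fixed by $\mu$ and satisfies $[\gamma]\EE(T)=(1+T)\EE(T)$, since this holds at every $T_i$.

\begin{lemma}\label{Eisenstein}
If $T\in R_0$ is topologically nilpotent, then $\EE(T)$ is a unit of $\NN^{\la}_R$ and $|\EE(T)^{\pm1}|\leq1$.
\end{lemma}

\begin{proof}
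As $\omega_m(T)\in(p,T)^m$, its norm decays exponentially. So $\EE(T)\in\NN_R^{\la}$ by Lemma \ref{Transfer}. Some power of $\EE(T)-1$ has norm $|\cdot|<1$. By \eqref{LimitNorm}, $\EE(T)-1$ is topologically nilpotent in $\NN_R^{[\eps]}$ for small $\eps$.
\end{proof}

Define a map $\Pi\colon V\to V$ by
\[
\Pi(f)=\sum_{m\geq0}b_m\cdot\omega_m([\gamma]^{-1}-1)f .
\]
The series converges on $V$, and on $\MM_R$, because $\Gamma$ acts smoothly on each $V/p^n$. The map $\Pi$ is linear over the $\Gamma$-invariants and fixes them. If $[\gamma]f=\gamma^kf$, then
\begin{equation}\label{PiFormula}
\Pi(f)=\EE(\gamma^{-k}-1)f,
\end{equation}
which is $\Gamma$-invariant. By density of $Q$, the map $\Pi$ is therefore a projector from $\MM_R$ onto $\MM_R^\Gamma$.

\subsection{A contraction estimate}

For small rational $v\geq0$, let $X(v)$ be the locus where the Hasse invariant has valuation at most $v$. Let $X'(v)\to X(v)$ be the $\mu$-torsor which trivialises the canonical subgroup of order $p$, or of order $4$ if $p=2$. Put $B_v=\OO(X'(v))$, with supremum norm $|\cdot|_v$. Then $B_v\subset B_0=\MM^\Gamma$ and $|\cdot|_0=|\cdot|$. Let $A=\EE(\gamma-1)$ be the Eisenstein series of weight one, and set
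\[
y=A^{-2}E_2,\qquad\alpha=A^{-2}(E_2-p\varphi(E_2)),\qquad\beta=\varphi(A)/A .
\]
These elements lie in $V^\Gamma$, and
\begin{equation}\label{Functional}
y=\alpha+p\beta^2\varphi(y).
\end{equation}
By \cite[\S\S B1--B4]{Coleman}, the following hold for all small $v>0$.
\begin{itemize}
\item[(a)] The form $A$ does not vanish on $X'(v)$, so $B_v=\bigoplus_{k=0}^{w-1}A^{-k}H^0(X(v),\omega^k)$. This ring contains $\alpha$, $\beta^{\pm1}$ and $A^{-k}M_k$ for all $k$.
\item[(b)] The operator $U$ maps $B_{v/p}$ boundedly to $B_v$.
\item[(c)] The series $A^{-s}\EE(\gamma^s-1)$, for $s\in\zp$, form a bounded subset of $B_v$.
\end{itemize}
The complement of $X(0)$ in $X(v)$ is a union of annuli. So the three circles theorem and (a) give
\begin{equation}\label{ThreeCircles}
|g|_{v/p}\leq C\,|g|_v^{1/p}\,|g|_0^{1-1/p}\qquad(g\in B_v).
\end{equation}
Applying this to powers of $g$ shows that we may take $C=1$. We fix $v$ so small that $|\alpha|_v\leq p$ and $|\beta^2|_v\leq p$. The preimage of $X(v)$ in $\mathcal P^{\mathrm{an}}$ contains some $W_m$. By (a), Lemmas \ref{Cofinal} and \ref{Eisenstein}, and \eqref{LimitNorm}, we can therefore fix $\eps>0$ such that $A^{\pm1}\in\NN^{[\eps]}$, the inclusion $B_v\to\NN^{[\eps]}$ is bounded, and $\|y\|_{[\eps]}\leq p$.

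For a polynomial $F=\sum_jc_jY^j\in B_v[Y]$ and $v'\leq v$, put $|F|_{v'}=\max_jp^j|c_j|_{v'}$. Then
\begin{equation}\label{Evaluation}
\|F(y)\|_{[\eps]}\leq C|F|_v .
\end{equation}
Write $F(y+Y)=\sum_jF^{[j]}Y^j$ with $F^{[j]}\in B_0$, and put $\nu_s(F)=\max_jp^{-sj}|F^{[j]}|$. As $|y|\leq1$, we have $\nu_{-1}(F)=|F|_0$. Finally define
\[
\widetilde UF=U\big(F(\alpha+p\beta^2Y)\big)\in B_v[Y],
\]
where $U$ acts on the coefficients.

\begin{lemma}\label{OneStep}
We have $(\widetilde UF)(y)=U(F(y))$, and
\[
\nu_s(\widetilde UF)\leq\nu_{s+1}(F),\qquad|\widetilde UF|_v\leq C\,|F|_v^{1/p}\,\nu_{-1}(F)^{1-1/p}.
\]
\end{lemma}

\begin{proof}
The identity $yU(g)=U(\varphi(y)g)$ and \eqref{Functional} give
\[
(\widetilde UF)(y+Y)=U\big(F(y+p\beta^2Y)\big)=\sum_jp^jU(\beta^{2j}F^{[j]})Y^j.
\]
This proves the first two claims. Since $|\alpha+p\beta^2Y|_{v/p}\leq p$, property (b) gives $|\widetilde UF|_v\leq C|F|_{v/p}$. Now apply \eqref{ThreeCircles} to each coefficient.
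\end{proof}

\begin{proposition}\label{Contraction}
For $f\in D_n$, the form $Uf$ has degree $O(n)$. The form $U^m\Pi f$ has degree $O(p^{-m/2}n)$, uniformly in $m\geq0$, $n$ and $f$.
\end{proposition}

\begin{proof}
Expand $f_k$ in powers of $E_2$. This gives $f_k=A^kF_k(y)$ for a polynomial $F_k\in B_v[Y]$ with $F_k^{[j]}=A^{2j-k}\partial^{[j]}f_k$. By Corollary \ref{Bernstein}(3), $|F_k|_v\leq p^{Cn}$. Now $Uf_k=A^k\cdot\widetilde U(\beta^{-k}F_k)(y)$. So the first claim follows from Lemma \ref{OneStep} and \eqref{Evaluation}.

For the second claim put $F=\sum_kA^k\EE(\gamma^{-k}-1)F_k$. By (c), $\log_p|F|_v\leq C(1+n)$. By \eqref{PiFormula},
\[
F(y)=\Pi f,\qquad F^{[j]}=\Pi(A^{2j}\partial^{[j]}f).
\]
Since $\Pi$ preserves $V$, we get $|F^{[j]}|\leq|\partial^{[j]}f|$. Lemma \ref{OneStep} and Corollary \ref{Bernstein}(1) now give
\[
\nu_{-1}(\widetilde U^mF)\leq\nu_{m-1}(F)\leq p^{Cnp^{-m/2}}.
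\]
So the numbers $x_m=\max(0,\log_p|\widetilde U^mF|_v)$ satisfy
\[
x_0\leq C(1+n),\qquad x_{m+1}\leq p^{-1}x_m+C(1+np^{-m/2}).
\]
As $p^{-1}<p^{-1/2}$, induction gives $x_m\leq C'(1+np^{-m/2})$ for a constant $C'$. We conclude by \eqref{Evaluation}, because $(\widetilde U^mF)(y)=U^m\Pi f$.
\end{proof}

Theorem \ref{ThmA}(1) now follows from Propositions \ref{Formal} and \ref{Contraction} and Lemmas \ref{Transfer} and \ref{Frobenius}. The case $m=0$ shows that $\Pi$ also acts continuously on every $\NN_R^?$.

\subsection{Slope decompositions}

Fix $\kappa$. Its image is bounded, so we may enlarge $R_0$ to contain it; this changes the norm by a bounded factor. Put $\EE_\kappa=\EE(\kappa(\gamma)-1)$.

There is an element $t\in V^\Gamma\cap\NN^{\la}$ with $\sum_{u\in\mu}[u]t=1$. For odd $p$, take $t=1/w$. For $p=2$, the ring $V^\Gamma/p$ is \'etale over its $\mu$-invariants, so it contains an element of trace $1$. Lift this element to some $D_n$ and apply $\Pi$. The trace of the result lies in $(1+pV)\cap\NN^{\la}$, so it is a unit by \eqref{LimitNorm}, and we divide by it.

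The formula
\[
\Pi_\kappa(f)=\sum_{u\in\mu}\kappa(u)^{-1}[u]\big(\EE_\kappa\,\Pi(t\EE_\kappa^{-1}f)\big)
\]
defines a continuous projector from $\NN^?_R$ onto $\NN^?_{R,\kappa}$. Set $\Psi_m=U^m\Pi_\kappa$.

\begin{lemma}\label{Matrix}
There is a constant $C$, independent of $m$, and there are $\eps_m>0$, such that for all $m$, $i$ and $\eps\leq\eps_m$ we have $\Psi_me_i\in\NN_R^{[\eps]}$ and
\[
\|\Psi_me_i\|_r\leq Cp^{-mr/2}d_i^r+C_m,\qquad\|\Psi_me_i\|_{[\eps]}\leq C_m\,p^{C\eps p^{-m/2}d_i}.
\]
\end{lemma}

\begin{proof}
Put $G_m=t/\varphi^m(\EE_\kappa)\in\NN_R^{\la}$. Since $\EE_\kappa/\varphi^m(\EE_\kappa)$ is $\Gamma$-invariant,
\[
\Psi_m(f)=\sum_{u\in\mu}\kappa(u)^{-1}[u]\big(\EE_\kappa\,U^m\Pi(G_mf)\big).
\]
Write $G_m=\sum_jc_je_j$, and note that $|c_j|\leq1$. We have $e_ie_j\in D_{d_i+d_j}$. So Proposition \ref{Contraction} and Lemma \ref{Transfer} give
\[
\|\Psi_me_i\|_r\leq C\sup_j|c_j|\big(1+p^{-m/2}(d_i+d_j)\big)^r\leq Cp^{-mr/2}d_i^r+C\|G_m\|_r .
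\]
In the same way $\|\Psi_me_i\|_{[\eps]}\leq C\|G_m\|_{[C\eps]}\,p^{C\eps p^{-m/2}d_i}$. It remains to take $\eps_m$ so small that $G_m\in\NN_R^{[C\eps_m]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(3),(4)]
Let $\Psi_{m,n}$ be the operator which agrees with $\Psi_m$ on the $e_i$ with $d_i>n$ and kills the others. Then $\Psi_m-\Psi_{m,n}$ has finite rank, with image in $\NN_{R}^{[\eps_m]}$. By Lemma \ref{Matrix}, $\Psi_{m,n}$ has norm at most $Cp^{-mr/2}$ on $\NN^r_R$ once $n$ is large. (For $r=0$ this is trivial.) Both operators take values in weight $\kappa$, and $\Psi_m=U^m$ there. This proves (3).

Let $r>2h$. Fix $m$ so large that $Cp^{-mr/2}<p^{-mh}$ and $Cp^{-m/2}<1$, and let $\eps\leq\eps_m$. By Lemma \ref{Matrix}, the norm of $\Psi_{m,n}$ on $\NN_R^{[\eps]}$ tends to zero as $n\to\infty$. So $\Psi_m$ is a compact operator on the potentially orthonormalisable module $\NN_R^{[\eps]}$.

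We use Riesz theory over Tate rings (\cite[Appendice B]{AIP}, \cite[\S2]{JN}): such an operator has a slope $\leq mh$ decomposition over a rational neighbourhood of any given rank one point. We pass to such a neighbourhood for $\eps=\eps_m$. The estimates of Lemma \ref{Matrix} remain valid over it.

Let $P=1+\sum c_jZ^j$ have slope $\leq mh$, and let $\eps\leq\eps_m$. For large $n$, the operator $\Psi_{m,n}$ has norm less than $p^{-mh}$ on both $\NN^r_R$ and $\NN_R^{[\eps]}$. The commuting operators $c_j\Psi_{m,n}^j$ are then topologically nilpotent, so $P(\Psi_{m,n})$ is invertible on both modules. On their quotient $\Psi_{m,n}=\Psi_m$. Hence $P(\Psi_m)$ is bijective on $\NN^r_R/\NN_R^{[\eps]}$. Varying $\eps$, we find that it is bijective on
\begin{equation}\label{Quotients}
\NN^{\la}_R/\NN_R^{[\eps_m]}\qquad\text{and}\qquad\NN^r_R/\NN^{\la}_R .
\end{equation}

We next make a formal observation. Suppose that $M'\subset M$ has a slope decomposition, and that all the polynomials $P$ in its definition act bijectively on $M/M'$. Let $M_0$ be the small slope part of $M'$, killed by $P_0$. All the $P$ act bijectively on $M/M_0$. Therefore $M=M_0\oplus P_0M$, and this is a slope decomposition of $M$.

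It follows that $\NN^{\la}_R$ has a slope $\leq mh$ decomposition for $\Psi_m$. The operator $\Psi_m$ equals $U^m$ on $\NN^{\la}_{R,\kappa}$ and vanishes on the complement $\ker\Pi_\kappa$. So $\NN^{\la}_{R,\kappa}$ has such a decomposition for $U^m$. Its summands are the kernel and image of a polynomial in $U^m$, so they are stable under $U$. If $P$ has slope $\leq mh$, then $P(Z^m)$ has slope $\leq h$. Conversely, every $P'$ of slope $\leq h$ divides such a $P(Z^m)$: normalise the characteristic polynomial of $Z^m$ on $R[Z]/P'$. Hence we have a slope $\leq h$ decomposition of $\NN^{\la}_{R,\kappa}$ for $U$.

The bijectivity on the second module in \eqref{Quotients} did not require any localisation. It shows, for every $r>2h$ and every $P'$ of slope $\leq h$, that $P'(U)$ is bijective on $\NN^r_{R,\kappa}/\NN^{\la}_{R,\kappa}$. The same then holds on the intersection $\NN^\infty_{R,\kappa}/\NN^{\la}_{R,\kappa}$ of these modules. The formal observation completes the proof.
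\end{proof}

\section{Optimality}\label{SecOptimal}

In this section we prove Theorem \ref{ThmB}. If $\phi\colon\zp\to\zp$ is constant modulo $p^b$, then its $m$-th Mahler coefficient is divisible by $p^{\lfloor m/p^b\rfloor}$. Indeed, the $p^b$-th power of the difference operator vanishes modulo $p$ on such functions. Hence
\begin{equation}\label{LocConst}
\|\phi\|_r\leq Cp^{rb}.
\end{equation}

\subsection{Arbitrary spaces}

\begin{proof}[Proof of Theorem \ref{ThmB}(1)]
Choose a finite extension $L/\qp$ which contains an element $\lambda$ with $r<v_p(\lambda)\leq h$. It then contains infinitely many. By \eqref{LocConst}, the function $\phi_\lambda=\sum_{j\geq0}\lambda^j1_{p^j\zp^\times}$ is of class $C^r$. It is invariant under $\zp^\times$, and $\phi_\lambda(px)=\lambda\phi_\lambda(x)$. Since $UE_w^*=E_w^*$, the nonzero form $\phi_\lambda\star E^*_w\in\AAA\otimes L$ has weight $w$ and $U$-eigenvalue $\lambda$. So a slope $\leq h$ part in weight $w$ could not be finite-dimensional.
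\end{proof}

\subsection{Tame algebras}

Let $\AAA$ be as in Theorem \ref{ThmB}(2). The \emph{order} of a series over $\fp$ is the least exponent of $q$ which occurs in it.

\begin{proposition}\label{HighOrder}
For all large $b$ there is an $F\in\AAA_0\cap V$, with $\|F\|\leq b^Cp^{rb}$, whose reduction modulo $p$ has order $wp^{2b}$.
\end{proposition}

\begin{proof}
Call a series in $\fp[\![q]\!]$, depending on $b$, \emph{accessible} if it lifts to a $\mu$-eigenvector $F\in\AAA\cap V^\Gamma$ with $\|F\|\leq b^{O(1)}p^{rb}$. The reduction of a fixed $g\in M_k\cap V$ is accessible, with lift $A^{-k}g$. By \eqref{Tame} and \eqref{LocConst}, each of the following operations preserves accessibility:
\begin{itemize}
\item arbitrary sums of series whose lifts are $\mu$-invariant;
\item products of $O(b)$ factors, since multiplying along a binary tree costs a factor $C^{O(\log b)}$;
\item the operators $1_{p^j\zp}\star$ for $j\leq b$;
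\item for $u\in\zp^\times$, the operation $G\mapsto\sum_{c\in(\Z/p^b)^\times}(1_{c+p^b\zp}\star G)(1_{uc+p^b\zp}\star G)$.
\end{itemize}
For the last one, note that $\zp^\times$ permutes the terms of the sum up to a character of $\mu$. We shall nest these operations only a bounded number of times.

\emph{Step 1: powers of $\Delta$.} Let $x=q+\cdots$ be the reduction of $(E_4(q)-E_4(q^N))/240$. Then $Ux=x$, so $x^{p^j}=\varphi^jU^jx=1_{p^j\zp}\star x$ is accessible for $j\leq b$. By expanding in base $p$, we see that $x^i$ is accessible for $i=O(p^b)$.

The reductions of $x^w$ and $\Delta^w$ are functions on the curve $X_{\fp}$, and the first is not constant. So there is a nonzero $\ell\in\fp[x^w]$ such that $z=\ell\Delta^w$ is integral over $\fp[x^w]$, say of degree $d$. The power $z^i$ is a combination of $1,\dots,z^{d-1}$ whose coefficients are polynomials in $x^w$ of degree $O(i)$. Hence, for $0\leq k\leq p^b$ and $i=\lfloor k/w\rfloor$, the series
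\[
\ell^{p^b}\Delta^k=\ell^{p^b-i}z^i\Delta^{k-wi}
\]
is accessible.

\emph{Step 2: a theta series.} For odd $p$ put $\vartheta=\eta^3$ and $e=8$, where $\eta$ is Dedekind's function. For $p=2$ put $\vartheta=\Delta$ and $e=1$. In both cases Jacobi's identity gives
\[
\vartheta\equiv\sum_{n>0\text{ odd}}\pm n\,q^{n^2/e}\pmod p.
\]
There is an accessible series $G=\vartheta J^{p^b}$, where $J\in\fp[\![q^{1/e}]\!]$ is nonzero and has bounded order. For $p=2$, take $J=1$. For odd $p$, choose $0<k\leq p^b$ with $8k=1+lp^b$. Then take $G=\ell^{p^b}\Delta^k$ and $J=\ell\vartheta^l$.

Put $j=b-2-v_p(4)$. Put $t_0=2$ for odd $p$ and $t_0=1$ for $p=2$. Set
\[
m_0=p^j-t_0,\qquad n_0=p^j+t_0,\qquad u=n_0^2/m_0^2,
\]
so that $v_p(u-1)=b-2$. The exponents which occur in $J^{p^b}$ lie in $p^b\zp$. So the last operation in our list takes $G$ to the accessible series
\[
H_b=J^{2p^b}\sum_{(m,n)}\pm mn\,q^{(m^2+n^2)/e}.
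\]
Here $m$ and $n$ run over the positive odd integers prime to $p$ with $n^2\equiv um^2\pmod{p^b}$.

We claim that $(m_0,n_0)$ is the only such pair which minimises $m^2+n^2$. Write $\{m,n\}=\{s-t,s+t\}$, with integers $s>t>0$ of opposite parity. Then $m^2+n^2=2(s^2+t^2)$. From $v_p(n^2-m^2)=b-2$ we get $v_p(st)=j$. As $p$ does not divide both $s$ and $t$, one of them is divisible by $p^j$. If $p^j\mid t$ or $s\geq2p^j$, then $s^2+t^2>2p^{2j}$. If $s=p^j$, then $t\geq t_0$ by parity. So the minimum forces $\{m,n\}=\{m_0,n_0\}$. The reversed pair $(n_0,m_0)$ does not occur, because $u^2\not\equiv1\pmod{p^b}$. This proves the claim. The order $o_b$ of $H_b$ therefore satisfies
\[
C^{-1}p^{2b}\leq o_b\leq Cp^{2b}\qquad(b\geq b_0).
\]

\emph{Step 3: adjusting the order.} Starting from $p^{2b}$, subtract $o_b$ as often as possible, then $o_{b-1}$, and so on down to $o_{b_0}$, and finally $1$. Each number is used a bounded number of times. So a product of $O(b)$ of the series $H_{b'}$ and $x$ has order exactly $p^{2b}$. Take for $F$ the $w$-th power of its lift.
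\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(2)]
Suppose that the essential spectral radius is less than $p^{-h}$ for some rational $h>r/2$. Then $U^m=K+S$ for some $m$, where $K$ has finite rank and $\|S\|<p^{-mh}$. On the disc $|Z|\leq p^{mh}$ we have
\[
1-ZU^m=(1-ZS)\big(1-Z(1-ZS)^{-1}K\big),
\]
and the first factor is invertible. By Cramer's rule and Weierstrass preparation, the product of $\sum_iZ^iU^{mi}$ with some nonzero polynomial converges on this disc. Hence there is a nonzero polynomial $P$ such that
\[
\|U^iP(U)\|\leq Cp^{-hi}\qquad(i\geq0).
\]
We may assume that $P\in\zp[Z]$ is nonzero modulo $p$.

Take $F$ as in Proposition \ref{HighOrder}, and put $i=2b-\deg P$. For $0\leq l\leq\deg P$, the reduction of $U^{i+l}F$ has order $wp^{2b-i-l}$. These orders are distinct, so $|U^iP(U)F|=1$. Therefore
\[
1\leq\|U^iP(U)F\|\leq C\,b^C\,p^{(r-2h)b},
\]
which is false for large $b$.

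The final assertion of Theorem \ref{ThmB} follows by taking $\AAA=\NN^r$ and using Theorem \ref{ThmA}.
\end{proof}

\end{document}
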